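\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\BPk}{\BP^{\kk}}
\newcommand{\BPuv}{\BP(\uu,\vv)}
\newcommand{\Wk}{\mathsf{W}_3^{\kk}}
\newcommand{\Wuv}{\mathsf{W}_3(\uu,\vv)}
\newcommand{\Iuv}{I_{\uu,\vv}}
\newcommand{\Whw}{\mathcal{W}_{h,w}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
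\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Holonomic module classifications for Bershadsky--Polyakov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c, Kawasetsu and Ridout classified the irreducible Bershadsky--Polyakov weight modules with finite-dimensional weight spaces. For nondegenerate admissible levels, we extend their classification to holonomic modules. This class is defined by a minimal growth condition. It also contains Whittaker modules and many weight modules with infinite-dimensional weight spaces. Its irreducibles correspond bijectively to triples consisting of an integer, an irreducible module of the $\mathsf{W}_3$ minimal model and an irreducible holonomic D-module on the group $\CC[[z]]^{\times}$. The main step is to prove that inverse quantum hamiltonian reduction sends holonomic D-modules to modules of finite length. An example shows that the bijection fails without holonomicity. We also show, at every noncritical level, that an irreducible weight module has finite-dimensional weight spaces as soon as one nonzero weight space is finite-dimensional.
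\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The universal Bershadsky--Polyakov algebra $\BPk$, $\kk\ne-3$, is the W-algebra attached to the minimal nilpotent orbit of $\mathfrak{sl}_3$. The level $\kk$ is called \emph{nondegenerate} if $\kk+3=\uu/\vv$ for coprime integers $\uu,\vv\ge3$. The simple quotient $\BPuv$ is then a basic example of a nonrational vertex operator algebra. It may be studied by inverse quantum hamiltonian reduction \cite{Ada19,AKR21}, which embeds it in the tensor product of a half-lattice algebra $\Pi$ with the rational Zamolodchikov algebra $\Wuv$.

Adamovi\'c, Kawasetsu and Ridout \cite{AKR23} used this embedding to classify the irreducible weight modules with finite-dimensional weight spaces. For nondegenerate $\kk$, their main theorem \cite[Thm.~3.19 and Rem.~3.20]{AKR23} identifies these with the spectral flows of the irreducible submodules of
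\[
\mathcal{R}_{[j],h,w}=\Pi_{[j]}\otimes\Whw,\qquad [j]\in\CC/\ZZ,\quad (h,w)\in\Iuv .
\]
Here, the finite set $\Iuv$ labels the irreducible $\Wuv$-modules $\Whw$. They also treat $\uu=2$ and the universal algebras.

The $\Pi_{[j]}$ form a very small part of the representation theory of $\Pi$. Up to spectral flow, $\Pi$-modules are D-modules on the group of invertible power series $\gamma_0+\gamma_1z+\cdots$, and $\Pi_{[j]}$ is just the rank-one connection generated by $\gamma_0^j$. We ask what becomes of the classification when the other D-modules are admitted.

\subsection{The state of the art}

The classifications known to us for Bershadsky--Polyakov algebras at nonrational levels all concern weight modules with some finiteness or positive-energy condition. Besides \cite{AKR23}, relaxed highest-weight modules at nonintegral admissible levels are treated in \cite{FKR21}, ordinary modules at integral levels in \cite{AK20}, and weight modules at the critical level in \cite{CDS26}. Outside the weight category, families of irreducible Whittaker modules have been constructed by free field methods for affine $\mathfrak{sl}_2$ \cite{ALZ16} and, recently, for the universal Zamolodchikov algebra \cite{AY26}.

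A classification of more general modules has two halves. The first embeds a given irreducible module in a localisation. This technique goes back to Block \cite{Blo81} and Mathieu \cite{Mat00}, and inverse reduction is known to be a localisation of vertex algebras \cite{BN25}. We prove what we need of this half, but regard it as preparation.

The second half is to decide which localised modules contain an irreducible submodule. For Weyl algebras, Bernstein \cite{Ber72} showed that localised holonomic modules have finite length, and so do contain one. His proof rests on polynomial growth, which fails for modules over a vertex algebra. The character and top space arguments used for weight modules are not available either. This second half is our subject.

\subsection{Results}

All modules in this paper are weak modules. A D-module $N$ as above, an integer $\ell$ and a pair $(h,w)\in\Iuv$ determine a \emph{standard} $\BPuv$-module $\cS_\ell(N\otimes\Whw)$ by inverse reduction. We call an irreducible $\BPuv$-module \emph{holonomic} if it has the least possible growth under certain finite-dimensional Lie algebras of modes (Definition~\ref{def:hol}). For nondegenerate $\kk$, we prove the following.
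\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} If $N$ is irreducible and holonomic, then $\cS_\ell(N\otimes\Whw)$ has a unique irreducible submodule. This gives a bijection from such data $(\ell,N,h,w)$ to the irreducible holonomic $\BPuv$-modules.
\item\label{M2} These standard modules have finite length, and their composition factors are holonomic. Moreover, $\cS_\ell(\gamma_0^sN\otimes\Whw)$ is irreducible for all but finitely many $[s]\in\CC/\ZZ$.
\end{enumerate}
The nondegenerate classification of \cite{AKR23} is the case of \ref{M1} in which $N$ is generated by $\gamma_0^j$. In general, $N$ is specified by an arbitrary irreducible connection on a smooth locally closed subvariety of a finite jet group. One would like to remove holonomicity altogether, but this is impossible.
\begin{enumerate}[label=(M\arabic*),leftmargin=*,start=3]
\item\label{M3} For $\BP(3,4)$, there is an irreducible D-module whose standard module has no irreducible submodule.
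\end{enumerate}
Our last result weakens the hypothesis of \cite{AKR23} at every level.
\begin{enumerate}[label=(M\arabic*),leftmargin=*,start=4]
\item\label{M4} For all $\kk\ne-3$, an irreducible weight $\BPk$-module with one nonzero finite-dimensional weight space is a spectral flow of a relaxed highest-weight module. All its weight spaces are then finite-dimensional.
\end{enumerate}

We do not prove \ref{M1} or \ref{M2} for $\uu=2$ or for the universal algebras, because our argument uses the complete reducibility of $\Wuv$-modules. Nor do we determine which nonholonomic D-modules give irreducible modules.

\subsection{Outline}

Section~\ref{sec:real} fixes notation and relates standard modules to localisation. In Section~\ref{sec:class}, we construct homology functors from $\BPk$-modules to D-modules and show that they take holonomic values on holonomic standard modules. They replace the growth estimate in Bernstein's argument and yield \ref{M1} and \ref{M2}. Section~\ref{sec:ex} contains examples, including \ref{M3}. In Section~\ref{sec:wt}, we prove \ref{M4} and show that its hypothesis cannot be dropped.

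\section{Realising Bershadsky--Polyakov modules}\label{sec:real}

\subsection{The algebras}

We follow the conventions of \cite{AKR23} and put $\kappa=\frac13(2\kk+3)$. The algebra $\BPk$ is freely generated by a conformal vector $L$, a current $J$ and primary fields $G^+$, $G^-$ of conformal weights $1$, $2$. We expand a field of conformal weight $\Delta_A$ as $A(z)=\sum_nA_nz^{-n-\Delta_A}$. The remaining operator product expansions are $G^\pm(z)G^\pm(w)\sim0$ and
\begin{gather*}
J(z)J(w)\sim\frac{\kappa}{(z-w)^2},\qquad J(z)G^\pm(w)\sim\pm\frac{G^\pm(w)}{z-w},\qquad J(z)L(w)\sim\frac{\kappa}{(z-w)^3}+\frac{J(w)}{(z-w)^2},\\
G^+(z)G^-(w)\sim\frac{3(\kk+1)\kappa}{(z-w)^3}+\frac{3(\kk+1)J(w)}{(z-w)^2}+\frac{3\no{JJ}(w)+3\kappa\,\partial J(w)-(\kk+3)L(w)}{z-w}.
\end{gather*}
In particular, $J$ and $G^\pm$ generate $\BPk$. The spectral flow $\sigma^m(M)$ of a module $M$ is obtained by replacing $G^\pm(z)$ with $z^{\pm m}G^\pm(z)$ and $J(z)$ with $J(z)+\kappa mz^{-1}$.

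The algebra $\Pi$ is generated by the exponentials $\ee^{mc}$, $m\in\ZZ$, and two Heisenberg fields $b$ and $c$, with $\langle b,b\rangle=\kappa$, $\langle b,c\rangle=1$ and $\langle c,c\rangle=0$. Put $a=b-\kappa c$, $d=a+b$ and $t=\frac12\no{cd}+\kappa\,\partial c-\frac12\partial d$. Let $T$ and $W$ be the generators of the universal Zamolodchikov algebra $\Wk$. By \cite[Thm.~3.6]{AKR21}, there is an embedding $\BPk\hookrightarrow\Pi\otimes\Wk$ given by
\begin{equation}\label{eq:emb}
\begin{gathered}
G^+=\ee^c,\qquad J=b,\qquad L=t+T,\\
\begin{aligned}
G^-={}&\ee^{-c}\otimes\bigl(\alpha W+\tfrac12(\kk+2)(\kk+3)\partial T\bigr)+(\kk+3)a_{-1}\ee^{-c}\otimes T\\
&-\bigl(a_{-1}^3+3(\kk+2)a_{-2}a_{-1}+2(\kk+2)^2a_{-3}\bigr)\ee^{-c},
\end{aligned}
\end{gathered}
\end{equation}
where $\alpha=(\kk+3)^{3/2}/\sqrt3$. For nondegenerate $\kk$, we shall use the following known facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
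\item\label{F1} The embedding descends to $\BPuv\hookrightarrow\Pi\otimes\Wuv$ \cite[Thm.~6.2]{AKR21}.
\item\label{F2} The algebra $\Wuv$ is rational and lisse \cite{Ara15a,Ara15b}. Hence every $\Wuv$-module is a direct sum of copies of the $\Whw$, $(h,w)\in\Iuv$ \cite{ABD04}. We write $v_{h,w}$ for the highest-weight vector of $\Whw$.
\item\label{F3} Each of these $\Whw$ has a left resolution by finite direct sums of Verma $\Wk$-modules. It is the image of the BGG resolution of an admissible module \cite{Fie06,Ara14} under the exact reduction functor of \cite{Ara07}.
\item\label{F4} The associated variety of $\BPuv$ lies in the nilpotent cone \cite{Ara15a}. In other words, the Casimirs $L$ and $G^+G^-+J^3-(\kk+3)JL$ are nilpotent in its $C_2$-algebra.
\item\label{F5} If $M$ is an irreducible highest-weight module with finite-dimensional top space, then $\sigma(M)$ is highest-weight. However, the top spaces of $M$, $\sigma(M)$ and $\sigma^2(M)$ cannot all be finite-dimensional \cite[Prop.~3.17 and its proof]{AKR23}.
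\end{enumerate}
Whenever $\BPuv$ appears below, $\kk$ is nondegenerate.

\subsection{Heights and orders}\label{sec:orders}

By a \emph{mode}, without further qualification, we mean one of $G^+_n$, $J_n$, $L_n$ and $G^-_n$. These have \emph{index} $n$, \emph{charges} $1,0,0,-1$ and \emph{heights} $0,1,2,3$, respectively. The heights come from the nonnegative grading of $\BPk$ by $L_0-J_0$. A \emph{word} is a product of modes, and the three quantities are extended additively to words. Given rational numbers $r\ge0$ and $\lambda$, we also put
\[
\text{order}=r\cdot\text{height}+\lambda\cdot\text{charge}-\text{index}.
\]
The commutator of two modes acts on any vector as a finite combination of words with the same charge and index as their product, but with smaller height. It thus lowers the order by at least $r$. Induction on the height gives the \emph{reordering principle}: for any total ordering of the modes, a word acts on a given vector as a combination of ordered words of no greater height or order.

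A vector is \emph{top} if every word of negative order kills it. By reordering, it is enough that every mode of negative order does. Any given vector is top for $r=\lambda\gg0$. Hence, on a cyclic module, all modes of sufficiently large index act locally nilpotently.

\begin{lemma}\label{lem:order}
Suppose that the modes of negative order act locally nilpotently on a nonzero $\BPk$-module $M$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Each nonzero $v\in M$ is killed by all words of sufficiently negative order, and some word maps $v$ to a nonzero top vector.
\item If $r>0$ and $M$ is irreducible, then each mode of order $0$ is injective or locally nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put the modes of negative order on the right, with those that kill $v$ rightmost. Only finitely many of them fail to kill $v$, and each is locally nilpotent. So only finitely many ordered words in these modes are nonzero on $v$. Reordering gives the first claim. For the second, take a word of least order that does not kill $v$.

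(2) Let $s$ be such a mode and suppose that $s^jv=0$. For any mode $A$, we have $s^mAv=\sum_i\binom mi(\ad s)^i(A)s^{m-i}v$. By (1), the terms with large $i$ vanish, uniformly in $m$. The others vanish for large $m$. The vectors killed by a power of $s$ therefore form a submodule.
\end{proof}

For $A=J,L,G^\pm$, let $n_A\in\ZZ\cup\{\pm\infty\}$ be the supremum of the $n$ for which $A_n$ is not locally nilpotent on $M$. We call $n_{G^+}$ the \emph{degree} of $M$. Applying $\sigma^m$ lowers the degree by $m$ and raises $n_{G^-}$ by $m$.

\begin{lemma}\label{lem:lower}
If a nonzero $\BPuv$-module has $n_{G^+}\le\ell$ and $n_{G^-}\le\ell'$, for integers $\ell$ and $\ell'$, then $\ell+\ell'\ge-3$. In particular, the degree of an irreducible $\BPuv$-module is an integer.
\end{lemma}
\begin{proof}
Suppose not. Taking a subquotient and a spectral flow, we get an irreducible $M$ with $n_{G^+}\le-1$ and $n_{G^-}\le-3$. Put $r=\max\{0,n_J,\frac12n_L\}$ and $\lambda=-\frac14$. Lemma~\ref{lem:order} gives a nonzero top vector $v$. The only modes of order $0$ are $L_{2r}$ and $J_r$, where $J_r=0$ if $r\notin\ZZ$. They preserve the space of top vectors and commute on it.

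Let $A\in\BPk$ have charge $0$ and conformal weight $\Delta$, with $r\Delta\in\ZZ$. Let $\bar A(J,L,G^+,G^-)$ be its class in the $C_2$-algebra. Expanding in words and reordering gives
\[
A_{r\Delta}v=\bar A(J_r,L_{2r},0,0)v+A'(J_r,L_{2r})v,
\]
where the polynomial $A'$ has height less than $\Delta$. If $r>0$, the words of smaller height have negative order, so we may take $A'=0$. Then \ref{F4} shows that $J_r$ and $L_{2r}$ are nilpotent on $v$. They are thus locally nilpotent, contradicting the choice of $r$.

Hence $r=0$, and \ref{F4} now shows that $\CC[J_0,L_0]v$ is finite-dimensional. It follows that $M$ is highest-weight. As $G^-_0$, $G^-_{-1}$ and $G^-_{-2}$ are locally nilpotent, this contradicts \ref{F5}.
\end{proof}

\subsection{Standard modules}

Let $\cO=\CC[\gamma_0^{\pm1},\gamma_1,\gamma_2,\dots]$ be the ring of functions on $\CC[[z]]^\times$. Define $c_{-n}\in\cO$, for $n\ge1$, by
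\[
\gamma(z)=\sum_{i\ge0}\gamma_iz^i=\gamma_0\exp\Bigl(\sum_{n\ge1}\frac{c_{-n}}{n}z^n\Bigr).
\]
Let $\cD$ be the algebra generated by $\cO$ and the vector fields $b_n$, $n\ge0$, with $[b_n,\gamma(z)]=z^n\gamma(z)$. In the coordinates $\gamma_0,c_{-1},c_{-2},\dots$, we have $b_0=\gamma_0\,\partial/\partial\gamma_0$ and $b_n=n\,\partial/\partial c_{-n}$. Let $\cO_p=\CC[\gamma_0^{\pm1},\gamma_1,\dots,\gamma_p]$. Together with $b_0,\dots,b_p$, it generates the ring $\cD_p$ of differential operators on $B_p=\CC^\times\times\CC^p$.

We only consider $\cD$-modules $N$ in which each vector is killed by almost all $b_n$. Let $N_p$ be the common kernel of the $b_n$ with $n>p$. We say that $N$ has \emph{depth} at most $p$ if these $b_n$ are locally nilpotent. In that case, $N=N_p\otimes\CC[c_{-n}:n>p]$, and $N\mapsto N_p$ identifies such modules with $\cD_p$-modules. We call $N$ \emph{holonomic} if, for some $p$, it has depth at most $p$ and $N_p$ is holonomic. The same then holds for all larger $p$. Holonomic $\cD$-modules have finite length and are closed under subquotients and extensions. We write $\gamma_0^sN$ for $N$ with $b_0$ replaced by $b_0+s$.

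Let $Y$ be a $\cD$-module with a commuting $\Wk$-module structure and let $\ell\in\ZZ$. The usual vertex operator construction (compare \cite{BDT02}) makes
\[
\cS_\ell(Y)=\CC[a_{-1},a_{-2},\dots]\otimes Y
\]
into a $(\Pi\otimes\Wk)$-module. Here, $c_0=-\ell-1$, while $c_n=n\,\partial/\partial a_{-n}$ and $b_{-n}=a_{-n}+\kappa c_{-n}$ for $n\ge1$, and
\begin{equation}\label{eq:ec}
\ee^c(z)=z^{-\ell-1}\gamma(z)\Gamma(z),\qquad\Gamma(z)=\exp\Bigl(-\sum_{n\ge1}\frac{c_n}{n}z^{-n}\Bigr).
\end{equation}
We call its restriction to $\BPk$ a \emph{standard module}. Up to terms that lower the degree in the $a_{-n}$, the mode $G^+_\ell$ acts as $\gamma_0$ and the higher modes of $G^+$ act as zero. So $G^+_\ell$ is bijective, and $\cS_\ell(Y)$ has degree $\ell$ if $Y\ne0$. Note that
\[
\sigma^m\bigl(\cS_\ell(Y)\bigr)\cong\cS_{\ell-m}(\gamma_0^{\kappa m}Y)\qquad\text{and}\qquad\cS_0(\gamma_0^j\cO\otimes\Whw)\cong\mathcal{R}_{[j],h,w}.
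\]

\subsection{Localisation}

Fix $\ell\in\ZZ$ and put $g=G^+_\ell$. Let $A$ be a mode of an arbitrary element of $\BPk$. Since $\ad g$ lowers heights, it is nilpotent on $A$. Thus,
\begin{equation}\label{eq:ore}
Ag^m=\sum_i\binom mi g^{m-i}(-\ad g)^i(A)\qquad\text{and}\qquad g^mA=\sum_i\binom mi(\ad g)^i(A)g^{m-i},
\end{equation}
where the range of $i$ is independent of $m$. These formulae hold for all $m\in\ZZ$ when $g$ is bijective.

For any module $M$, the first formula makes $M[g^{-1}]=\CC[g^{\pm1}]\otimes_{\CC[g]}M$ into a module. Indeed, each module axiom, applied to $g^mv$, has a number of terms that is bounded independently of $m$. After multiplying by $g^{-m}$, it is a polynomial identity in $m$ which holds for $m\ge0$. This localisation functor is exact and preserves $\BPuv$-modules. If $M$ has degree at most $\ell$, then the kernel and cokernel of $M\to M[g^{-1}]$ have degree less than $\ell$.

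\begin{proposition}\label{prop:loc}
The functor $\cS_\ell$ is an equivalence onto the category of $\BPk$-modules of degree at most $\ell$ on which $g$ is bijective. For nondegenerate $\kk$, $\cS_\ell(Y)$ is a $\BPuv$-module if and only if $Y$ is a $\Wuv$-module.
\end{proposition}
\begin{proof}
Let $M$ be such a module. Write $G^+(z)=z^{-\ell-1}g\,(1+\epsilon(z))$. The coefficients of $\epsilon(z)$ commute, its constant term is zero and its polar coefficients are locally nilpotent. The binomial series therefore defines fields $G^+(z)^m$ for all $m\in\ZZ$. On a given vector, each coefficient of $(1+\epsilon(z))^m$ is polynomial in $m$.

If $A\in\BPk$ has height $h$, then
\begin{equation}\label{eq:local}
(z-w)^h\,[G^+(z)^m,A(w)]=0
\end{equation}
for $m\ge0$, because no element of $\BPk$ has negative height. Apply this to a vector and multiply by $z^{m(\ell+1)}g^{-m}$. By \eqref{eq:ore}, every coefficient becomes polynomial in $m$. So \eqref{eq:local} holds for all $m\in\ZZ$. The $G^+(z)^m$ and the fields of $\BPk$ thus generate a vertex algebra $V$ acting on $M$ \cite{Li96}.

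Let $V'\subset(\Pi\otimes\Wk)\oplus V$ be generated by the diagonal copy of $\BPk$ and the pairs $E^m=(\ee^{mc},G^+(z)^m)$. By \eqref{eq:emb}, $\BPk$ and $\ee^{-c}$ generate $\Pi\otimes\Wk$, so the first projection of $V'$ is surjective. We claim that it is also injective.

Take $y\in V'$. By \eqref{eq:local} and Dong's lemma, the pole order of $E^m(z)y$ is bounded independently of $m$. Let $R$ be the commutative ring generated by the modes of $E^{\pm1}$, modulo the annihilator of $y$. Then all integer powers of $E^1(z)\in R((z))$ have poles of bounded order. Modulo any prime ideal of $R$, $E^1(z)$ is therefore a power series with nonzero constant term. So its polar coefficients are nilpotent in $R$ and its constant term $x=G^+_{-1}$ is invertible. Thus $x$ is bijective on $V'$, and the modes of the $E^m$ act on each vector as polynomials in $x^{-1}$ and the $G^+_n$. It now follows from \eqref{eq:ore} that
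\begin{equation}\label{eq:union}
V'=\bigcup_{m\ge0}x^{-m}\BPk.
\end{equation}
As the first projection is injective on $\BPk$, it is injective on $V'$.

Hence $M$ is a $(\Pi\otimes\Wk)$-module. From $c(z)=\partial\log G^+(z)$, we see that $c_0=-\ell-1$ and that the $c_n$ with $n\ge1$ are locally nilpotent. The Heisenberg relations then give $M=\CC[a_{-1},a_{-2},\dots]\otimes Y$, where $Y$ is the common kernel of these $c_n$. The series $\gamma(z)=z^{\ell+1}G^+(z)\Gamma(z)^{-1}$ is an invertible power series that commutes with the $a_{-n}$ and $c_n$. With the $b_n$, $n\ge0$, it makes $Y$ a $\cD$-module, and $M=\cS_\ell(Y)$. A $\BPk$-homomorphism between two such modules commutes with $g^{-1}$, hence with $\ee^{-c}(z)$, hence with all of $\Pi\otimes\Wk$. This proves the equivalence.

The ``if'' part of the last assertion is \ref{F1}. Conversely, let $\chi$ belong to the maximal ideal of $\Wk$. By \eqref{eq:union}, $\ee^{mc}\otimes\chi\in\BPk$ for $m\gg0$ (this is also \cite[Lem.~3.14]{AKR23}). By \ref{F1}, this element vanishes in $\BPuv$. So $\ee^{mc}(z)\chi(z)=0$ on $\cS_\ell(Y)$, whence $\chi(z)=0$.
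\end{proof}

\begin{corollary}\label{cor:embed}
Every irreducible $\BPuv$-module embeds in $\cS_\ell(N\otimes\Whw)$, for a unique $\ell\in\ZZ$, a unique $(h,w)\in\Iuv$ and an irreducible $\cD$-module $N$ that is unique up to isomorphism. For any such data, every nonzero submodule $M$ of $\cS_\ell(N\otimes\Whw)$ satisfies $M[g^{-1}]=\cS_\ell(N\otimes\Whw)$. In particular, at most one submodule is irreducible.
\end{corollary}
\begin{proof}
Let $M$ be irreducible. Its degree $\ell$ is an integer by Lemma~\ref{lem:lower}, and $M$ embeds in $M[g^{-1}]$. Every nonzero submodule of $M[g^{-1}]$ contains $M$, so none that is proper is stable under $g^{-1}$. By Proposition~\ref{prop:loc} and \ref{F2}, $M[g^{-1}]$ has the stated form. The second assertion also follows from Proposition~\ref{prop:loc}, and it implies the uniqueness claims.
\end{proof}

\section{Classifying irreducible holonomic modules}\label{sec:class}

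Let $M$ be an irreducible $\BPuv$-module of degree $\ell$. Let $M_p$ be the space of vectors killed by the $G^+_n$ with $n>\ell$ and the $J_n$ with $n>p$. The modes $J_0,\dots,J_p$ and $G^+_{\ell-p},\dots,G^+_\ell$ preserve $M_p$. They define an action of a solvable Lie algebra $\mathfrak{b}_p$ of dimension $2p+2$.

\begin{definition}\label{def:hol}
An irreducible $\BPuv$-module $M$ is \emph{holonomic} if, for some $p$, some nonzero vector of $M_p$ generates a $\mathfrak{b}_p$-module of Gelfand--Kirillov dimension at most $p+1$. A general $\BPuv$-module is holonomic if it has finite length and its composition factors are holonomic.
\end{definition}

\begin{lemma}\label{lem:hol}
An irreducible $\BPuv$-module is holonomic if and only if its $\cD$-module $N$ from Corollary~\ref{cor:embed} is holonomic.
\end{lemma}
\begin{proof}
By \eqref{eq:ec}, $M_p=M\cap(N_p\otimes\Whw)$. This is nonzero exactly when $N_p$ is, and $\mathfrak{b}_p$ acts on it through the $b_i$ and $\gamma_i$ with $i\le p$. These and $\gamma_0^{-1}$ generate $\cD_p$. A product of $n$ such generators, multiplied by $\gamma_0^n$, has degree at most $2n$ in $\mathfrak{b}_p$. So $\mathsf{U}(\mathfrak{b}_p)v$ and $\cD_pv$ have the same Gelfand--Kirillov dimension. For nonzero $v\in M_p$, the latter is a finite direct sum of copies of $N_p$. Finally, $\dim B_p=p+1$.
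\end{proof}

\subsection{A Koszul complex}

We shall study the coinvariants of a module with respect to $G^+_0-1$ and the modes of negative index. These operators do not span a Lie algebra, so the corresponding homology has to be built by hand. We deform a Koszul complex, as in the BRST treatment of first-class constraints \cite{Sta97}.

A \emph{filtration} of a $\BPk$-module $M$ is an exhaustive chain of subspaces $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that each mode of height $h$ maps $F_i$ into $F_{i+h}$. The modes induce commuting operators on $\gr M$, called their \emph{symbols}.

Here is the main example. Put $\cD^{(p)}=\cD/\sum_{n>p}\cD b_n$. Let $X$ be a $\Wk$-module, filtered so that $T$ and $W$ have heights $2$ and $3$. Filter $\cS_\ell(\cD^{(p)}\otimes X)$ by giving $\cO$ height $0$ and the $a_{-n}$ and $b_n$ height $1$. The associated graded space is $\cO\otimes\CC[J_n:n\le p]\otimes\gr X$. By \eqref{eq:emb}, the symbols are
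\begin{equation}\label{eq:symb}
G^+=z^{-\ell-1}\gamma,\qquad J=\sum_{n\le p}J_nz^{-n-1},\qquad L=T,\qquad G^-=z^{\ell+1}\gamma^{-1}\bigl(\alpha W+(\kk+3)JT-J^3\bigr).
\end{equation}

\begin{lemma}\label{lem:pbw}
For each integer $R\ge0$, there is a universal $\BPk$-module $P_R$ generated by a vector $v_R$ that is killed by the modes $A_n$ with $n>R\Delta_A$. When $P_R$ is filtered by the height of words, $\gr P_R$ is the polynomial ring on the remaining modes.
\end{lemma}
\begin{proof}
Let $X$ be the module of the rank-$2$ Heisenberg algebra induced from the trivial module of the modes of index greater than $R$. Filter it by polynomial degree. It is a $\Wk$-module via the Miura map, and the symbols of $T$ and $W$ are the basic $S_3$-invariants of a generic series in $z^{-R-1}\CC^2[[z]]$.

Let $P_R\subset\cS_R(\cD^{(R)}\otimes X)$ be generated by $v_R=1\otimes1\otimes1$. By \eqref{eq:emb}, $v_R$ is killed by the stated modes. After removing powers of $z$, \eqref{eq:symb} is the map on arcs induced by a generically \'etale morphism $\CC^\times\times\CC^3\to\CC^4$. The symbols of the remaining modes are therefore algebraically independent. By reordering, the ordered words in these modes give a basis of $P_R$.

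If a vector $v$ of a module $M$ is killed by the same modes, then the same ordered words span the submodule of $P_R\oplus M$ generated by $(v_R,v)$. This submodule is thus the graph of a homomorphism $P_R\to M$.
\end{proof}

Let $y_0=G^+_0-1$, which has height $0$, and let $y_1,y_2,\dots$ list the modes of negative index. Take the exterior algebra on symbols $e_i$, where $e_i$ has the height of $y_i$. Let $e_I$ denote its usual basis and $h_I$ the height of $e_I$. For a $\BPk$-module $M$, put
\[
C_n(M)=\bigoplus_{|I|=n}e_I\otimes M.
\]
A filtration of $M$ induces one on $C_n(M)$.

\begin{proposition}\label{prop:koszul}
There are differentials $d_n\colon C_n(M)\to C_{n-1}(M)$, natural in $M$, with $d_1(e_i\otimes v)=y_iv$ and the following property. For every filtered $M$, they preserve the filtration, and $\gr C(M)$ is the Koszul complex of the symbols of the $y_i$ on $\gr M$.
\end{proposition}
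\begin{proof}
Let $d^K(e_I\otimes v)=\sum_{i\in I}\pm e_{I\setminus i}\otimes y_iv$, with the usual signs. Each commutator $[y_i,y_j]$ is a combination of modes of negative index and operators $\no{JJ}_{-n}$ with $n>0$. It therefore has the form $\sum_ly_lU_l$, where each $y_lU_l$ has smaller height than $y_iy_j$ and almost all $U_l$ kill any given vector. We may thus correct $d^K$ by terms of smaller height to obtain $d_2$ with $d_1d_2=0$.

By Lemma~\ref{lem:pbw}, an element of $F_h\widehat C_n=\varprojlim_RF_hC_n(P_R)$ defines a natural linear map $M\to C_n(M)$ that raises filtrations by at most $h$. The symbols of the $y_i$ are part of a coordinate system on $\gr P_R$, so their Koszul complex is exact in positive degrees. All transition maps are surjective. Hence $F_h\widehat C/F_{h-1}\widehat C=\varprojlim_R\gr_hC(P_R)$, and this complex is also exact in positive degrees.

Suppose that $d_1,\dots,d_n$ have been constructed, with $n\ge2$. By this exactness and induction on $h$, every cycle in $F_h\widehat C_{n-1}$ lies in $d_n(F_h\widehat C_n)$. For $|I|=n+1$, the element $d_nd^K(e_I)$ is a cycle in $F_{h_I-1}\widehat C_{n-1}$. Write it as $d_n(\omega_I)$ with $\omega_I\in F_{h_I-1}\widehat C_n$, and put $d_{n+1}(e_I)=d^K(e_I)-\omega_I$.
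\end{proof}

Next, we twist $M$ by the universal element of $\CC[[z]]^\times$. Put $\rho(z)=\partial\gamma(z)/\gamma(z)$ and let $\widetilde M=\cO\otimes M$, with fields
\[
\widetilde G^\pm=\gamma^{\mp1}G^\pm,\qquad\widetilde J=J-\kappa\rho,\qquad\widetilde L=L-\rho J+\tfrac12\kappa(\rho^2-\partial\rho).
\]
These are the spectral flow formulae with a power of $z$ replaced by $\gamma(z)$. Direct substitution shows that they satisfy the operator product expansions of $\BPk$. It also shows that they commute with multiplication by $\cO$ and with the operators $b_n\otimes1+1\otimes J_n$, $n\ge0$. The latter make $\widetilde M$ into a $\cD$-module. By naturality,
\[
H_i(M)=H_i\bigl(C(\widetilde M)\bigr)
\]
is a $\cD$-module. Short exact sequences of $\BPk$-modules give long exact sequences for the $H_i$.

\subsection{The homology of standard modules}

Comparing the actions of $J$ and $G^\pm$, we see that the twist of $\cS_\ell(Y)$ is $\cS_\ell(\cO\otimes Y)$, where $\gamma(z)$ in \eqref{eq:ec} is replaced by
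\[
\eta(z)=\sum_{i\ge0}\eta_iz^i=\gamma(z)^{-1}\otimes\gamma(z).
\]

\begin{proposition}\label{prop:H0}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $M$ has negative degree, then $H_i(M)=0$ for all $i$.
\item Let $M$ be a $\BPuv$-module of degree at most $0$ and write $M[(G^+_0)^{-1}]=\cS_0\bigl(\bigoplus N_{h,w}\otimes\Whw\bigr)$. Then $H_0(M)\cong\bigoplus N_{h,w}$, naturally in $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The mode $\widetilde G^+_0$ is an $\cO$-linear combination of the $G^+_n$ with $n\ge0$. It is thus locally nilpotent, so $y_0$ is bijective on $\widetilde M$. For the filtration with $F_0=\widetilde M$, the Koszul complex $\gr C(\widetilde M)$ is therefore exact.

(2) By (1), we may assume that $M=\cS_0(Y)$. We compute $H_0(M)=\widetilde M/\sum_iy_i\widetilde M$ in four steps. First, $z\widetilde G^+(z)=\eta(z)\Gamma(z)$, where the two factors commute and $\Gamma(z)^{\pm1}=1+O(z^{-1})$. So the images of $y_0$ and the $\widetilde G^+_{-n}$, $n\ge1$, have the same sum as the images of the coefficients of $\eta(z)-1$. Second, modulo this sum, $\widetilde J_{-n}$ acts as $a_{-n}$. Third, modulo all the images so far, $\widetilde L_{-n}$ acts as $T_{-n}$. Fourth, modulo these images as well, \eqref{eq:emb} shows that $\widetilde G^-_{-n}$ acts as
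\[
\alpha\sum_{i\ge0}W_{-n-i}\Gamma'_i,\qquad\text{where}\quad\Gamma(z)^{-1}=\sum_{i\ge0}\Gamma'_iz^{-i}.
\]
Here $\Gamma'_0=1$ and the other $\Gamma'_i$ lower the degree in the $a_{-n}$. By induction on this degree, the images of the $\widetilde G^-_{-n}$ may be replaced by those of the $W_{-n}$.

Multiplication $\cO\otimes Y\to Y$ is $\cD$-linear and identifies $Y$ with the quotient by the coefficients of $\eta(z)-1$. Hence $H_0(M)=Y/\sum_{n\ge1}(T_{-n}Y+W_{-n}Y)=\bigoplus N_{h,w}$.
\end{proof}

The next result is the heart of the argument. Its dimension count resembles that for the global nilpotent cone \cite{Lau88}.

\begin{proposition}\label{prop:key}
If $N$ is a holonomic $\cD$-module, $\ell\in\ZZ$ and $(h,w)\in\Iuv$, then $H_i\bigl(\cS_\ell(N\otimes\Whw)\bigr)$ is holonomic for all $i$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:H0}(1), we may assume that $\ell\ge0$. By \ref{F3} and dimension shifting, we may replace $\Whw$ with a Verma module $\cV$. Choose $p\ge\ell$ such that $N$ has depth at most $p$.

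We first treat the universal case $M=\cS_\ell(\cD^{(p)}\otimes\cV)$. It carries a commuting right action of $\cD_p$. As a $\cD$-module, $\widetilde M$ has depth at most $p$. So $K_i=H_i(M)_p$ is the homology of $C(\widetilde M_p)$, where the subscript $p$ refers to this $\cD$-module structure. We claim that the $\cD_p$-bimodule $K_i$ is holonomic on $B_p\times B_p$.

Filter $\cV$ by the height of its Poincar\'e--Birkhoff--Witt basis. Then
\[
\gr\widetilde M_p=\cO_p\otimes\CC[\eta_0^{\pm1},\eta_1,\eta_2,\dots]\otimes\CC[J_n:n\le p]\otimes\CC[T_{-n},W_{-n}:n\ge1].
\]
The symbols of the fields are given by \eqref{eq:symb}, with $\eta$ in place of $\gamma$, and $T_n$ and $W_n$ have symbol zero for $n\ge0$. The filtration is compatible with the order filtrations of both copies of $\cD_p$. On either side, $b_n$ has symbol $J_n$.

The symbols of those $y_i$ that come from $J$, $L$ and $G^+$ are the $J_{-n}$ and $T_{-n}$ with $n\ge1$, and the $\eta_i-\delta_{i,\ell}$ with $i\ge\ell$. They are part of a coordinate system, so we may quotient by them without changing the Koszul homology. In the quotient, $\eta(z)$ is a monic polynomial of degree $\ell$ with invertible constant term. Moreover, $J=z^{-p-1}Q(z)$, for a generic polynomial $Q$ of degree at most $p$, and $W=z^{-2}\omega(z)$, for a generic power series $\omega$. The symbols of the $G^-_{-n}$ become the coefficients of the $z^i$, with $i\ge3p+1-\ell$, in
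\[
\eta(z)^{-1}\bigl(\alpha z^{3p+1}\omega(z)-Q(z)^3\bigr).
\]
Those with $i\ge3p+1$ are related triangularly to the coefficients of $\omega$, so we may quotient by them too.

What remains is the Koszul complex of $\ell$ functions in the finitely generated ring
\[
A=\cO_p\otimes\CC[\eta_0^{\pm1},\eta_1,\dots,\eta_\ell]/(\eta_\ell-1)\otimes\CC[J_0,\dots,J_p].
\]
These functions vanish when $Q^3\equiv\eta q \pmod{z^{3p+1}}$, for some polynomial $q$ of degree at most $3p-\ell$. Both sides have degree at most $3p$, so this says that $\eta$ divides $Q^3$. The polynomials $\eta$ with exactly $i$ distinct roots depend on $i$ parameters. As $Q$ must vanish at these roots, it depends on at most $p+1-i$ parameters. The Koszul homology is therefore a finitely generated $A$-module whose support has dimension at most
\[
\dim B_p+(p+1)=\dim(B_p\times B_p).
\]
Since $\ell\le p$, the ring $A$ is generated by the symbols of the two copies of $\cD_p$. As $\gr K_i$ is a subquotient of the Koszul homology, the claim follows.

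Now, $\widetilde M_p$ is free as a right $\cD_p$-module and $N=\cD^{(p)}\otimes_{\cD_p}N_p$. The $\cD$-module $H_n(\cS_\ell(N\otimes\cV))$ thus has depth at most $p$, and there is a spectral sequence
\[
\Tor_j^{\cD_p}(K_i,N_p)\Longrightarrow H_{i+j}\bigl(\cS_\ell(N\otimes\cV)\bigr)_p.
\]
The left-hand side is obtained by pulling $N_p$ back to $B_p\times B_p$, tensoring with $K_i$ and pushing forward to the first factor, all in the derived sense. These operations preserve holonomicity \cite[Sec.~3.2]{HTT08}.
\end{proof}

\subsection{Finite length and completeness}

\begin{theorem}\label{thm:length}
Let $\kk$ be nondegenerate. If $N$ is a holonomic $\cD$-module, $\ell\in\ZZ$ and $(h,w)\in\Iuv$, then $\cS_\ell(N\otimes\Whw)$ has finite length and its composition factors are holonomic.
\end{theorem}
\begin{proof}
All modules in this proof are $\BPuv$-modules. Write $H_i^m(M)=H_i(\sigma^m(M))$. By Proposition~\ref{prop:H0}, $H_0^m$ is exact on modules of degree at most $m$, and among these it kills exactly those of degree less than $m$.

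Fix $\ell_0\in\ZZ$. Call $M$ \emph{good} if $H_i^m(M)$ is holonomic for all $i$ and all $m\ge\ell_0$. If two terms of a short exact sequence are good, then so is the third. Let $\mathscr{C}$ be the class of modules $M$ such that
\begin{itemize}
\item every subquotient of $M$ is good, and
\item the number of factors of degree at least $\ell_0$ in a finite chain of submodules of $M$ is bounded.
\end{itemize}
This class is closed under subquotients and extensions. We prove the following by induction on $\ell$:
\begin{equation}\label{eq:ind}
\text{if $M$ has degree at most $\ell$ and $H_0^m(M)$ is holonomic for all $m\ge\ell_0$, then $M\in\mathscr{C}$.}
\end{equation}
For $\ell<\ell_0$, this follows from Proposition~\ref{prop:H0}(1). So let $\ell\ge\ell_0$ and assume it for $\ell-1$.

Consider first $S=\cS_\ell(N\otimes\Whw)$, with $N$ irreducible and holonomic. It is good by Proposition~\ref{prop:key}. Let $S'$ be a nonzero submodule. Then $S/S'$ has degree less than $\ell$, by Corollary~\ref{cor:embed}, and $H_0^m(S/S')$ is a quotient of $H_0^m(S)$. So $S/S'\in\mathscr{C}$ by induction. It follows that $S'$ is good, and hence so is every subquotient of $S$.

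We now construct nonzero submodules $S=S^\ell\supset S^{\ell-1}\supset\dots\supset S^{\ell_0}$ such that the quotient of $S^m$ by any nonzero submodule has degree less than $m$. Suppose that $S^{m+1}$ is given. For nonzero $S'\subset S^{m+1}$, the length of $H_0^m(S^{m+1}/S')$ is at most that of the holonomic module $H_0^m(S^{m+1})$. Let $S^m$ be an $S'$ for which this length is maximal. If $0\ne S'\subset S^m$, then exactness and maximality give $H_0^m(S^m/S')=0$, as required. Any chain in $S^{\ell_0}$ now has at most one factor of degree at least $\ell_0$. Since $S/S^{\ell_0}\in\mathscr{C}$, we conclude that $S\in\mathscr{C}$.

Now let $M$ be as in \eqref{eq:ind} and put $g=G^+_\ell$. By Proposition~\ref{prop:H0}(2), $M[g^{-1}]$ has a finite filtration by modules $S$ of the kind just treated. It therefore belongs to $\mathscr{C}$, as does the image $M''$ of $M\to M[g^{-1}]$. The kernel $M'$ of this map has degree less than $\ell$, and the exact sequence
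\[
H_1^m(M'')\longrightarrow H_0^m(M')\longrightarrow H_0^m(M)
\]
shows that $H_0^m(M')$ is holonomic for $m\ge\ell_0$. So $M'\in\mathscr{C}$ by induction, whence $M\in\mathscr{C}$. This proves \eqref{eq:ind}.

Finally, let $S=\cS_\ell(N\otimes\Whw)$, with $N$ holonomic of depth at most $p$. By \eqref{eq:ore}, the submodule generated by $N_p\otimes v_{h,w}$ is stable under $g^{-1}$, so it equals $S$. By \eqref{eq:emb}, these generators are killed by the $G^-_n$ with $n>3p-\ell$. As $\ad G^-_n$ is nilpotent on every mode, $S$ has $n_{G^-}\le3p-\ell$. Lemma~\ref{lem:lower} then shows that every nonzero subquotient of $S$ has degree at least $\ell-3p-3$. Take this number as $\ell_0$. Then $S\in\mathscr{C}$ says that $S$ has finite length and that its composition factors are good. They are therefore holonomic, by Proposition~\ref{prop:H0}(2) and Lemma~\ref{lem:hol}.
\end{proof}

\begin{theorem}\label{thm:class}
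Let $\kk$ be nondegenerate. Let $\ell\in\ZZ$ and $(h,w)\in\Iuv$, and let $N$ be an irreducible holonomic $\cD$-module.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item The module $\cS_\ell(N\otimes\Whw)$ has a unique irreducible submodule $\cL_\ell(N,h,w)$, and it is holonomic.
\item Every irreducible holonomic $\BPuv$-module is isomorphic to $\cL_\ell(N,h,w)$ for exactly one choice of $\ell$, $(h,w)$ and the isomorphism class of $N$.
\item The module $\cS_\ell(\gamma_0^sN\otimes\Whw)$ is irreducible for all but finitely many $[s]\in\CC/\ZZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:length} provides an irreducible holonomic submodule. The rest of (1) and (2) is Corollary~\ref{cor:embed} and Lemma~\ref{lem:hol}.

For (3), regard the $S_s=\cS_\ell(\gamma_0^sN\otimes\Whw)$ as a single vector space on which the words act polynomially in $s$. Multiplication by $\gamma_0^m$ is an isomorphism $S_{s+m}\to S_s$. Fix a nonzero $v\in N\otimes\Whw$ and note that $g^mv=\gamma_0^mv$. For each $s$, the descending chain of submodules of $S_s$ generated by the $g^mv$ stabilises. Hence there are uncountably many $s$ for which $v$ lies in the submodule of $S_s$ generated by $gv$. One finite set of words must serve for infinitely many of these $s$. Linear algebra over $\CC(s)$ then gives a functional equation
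\[
\beta(s)\,v=U(s)\,gv\quad\text{in $S_s$, for all $s$,}
\]
where $\beta$ is a nonzero polynomial and $U(s)$ is a combination of words with polynomial coefficients.

Suppose that $\beta$ has no root in $s+\ZZ$. A nonzero submodule of $S_s$ contains $g^mv$ for $m\gg0$, hence for all $m\in\ZZ$. By \eqref{eq:ore}, these vectors generate a submodule that is stable under $g^{-1}$, and so they generate $S_s$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Positive-energy and Whittaker modules}

The irreducible holonomic $\cD_p$-modules are the minimal extensions of irreducible connections on smooth locally closed subvarieties of $B_p$ \cite[Sec.~3.4]{HTT08}. Theorem~\ref{thm:class} attaches irreducible $\BPuv$-modules to all of them. For some familiar classes of modules, holonomicity is automatic.

\begin{proposition}\label{prop:whit}
The irreducible $\BPuv$-modules that contain a common eigenvector of the $J_n$, $n\ge1$, are precisely the $\cL_\ell(N,h,w)$ with
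\[
N=N'\otimes\CC[c_{-1},c_{-2},\dots]\exp\Bigl(\sum_{n\ge1}\chi_nc_{-n}\Bigr).
\]
Here, $N'$ is an irreducible $\cD_0$-module and almost all of the $\chi_n\in\CC$ vanish.
\end{proposition}
\begin{proof}
In Corollary~\ref{cor:embed}, these $J_n$ act on the factor $N$ alone. So $N$ has a common eigenvector for the $b_n$, $n\ge1$, and the Heisenberg relations give the stated form. Irreducible D-modules on a curve are holonomic, so Theorem~\ref{thm:class} applies. Conversely, if $v\in N\otimes\Whw$ is an eigenvector, then so is $\gamma_0^mv$, which lies in $\cL_\ell(N,h,w)$ for $m\gg0$.
\end{proof}

The case $\chi=0$ covers all spectral flows of irreducible positive-energy modules, whether or not $J_0$ acts semisimply. The case $\chi\ne0$ gives modules of Whittaker type.

\begin{remark}
Although Definition~\ref{def:hol} singles out $G^+$, holonomicity is preserved by the conjugation automorphism that exchanges $G^+$ and $G^-$. In depth $0$, this follows from Proposition~\ref{prop:whit}. Otherwise, let $p\ge1$ be minimal with $N_p\ne0$. By \eqref{eq:emb}, the $G^-_n$ with $2p-\ell\le n\le3p-\ell$ act on $N_p\otimes v_{h,w}$ through elements of $\cD_p$, and the higher modes act as zero. Moreover, $G^-_{3p-\ell}$ acts as the injective operator $-\gamma_0^{-1}b_p^3$. The growth condition for the conjugate module thus follows from the holonomicity of $N_p$.
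\end{remark}

\subsection{A standard module with no irreducible submodule}

Take $(\uu,\vv)=(3,4)$. Then $\kk=-\frac94$, $\kappa=-\frac12$ and $\mathsf{W}_3(3,4)=\CC$. Write $(\xi,\zeta)$ for the coordinates $(\gamma_0,\gamma_1)$ on $B_1$. Let $N$ be the $\cD$-module generated by a vector $v$ with the relations
\[
b_nv=0\quad(n\ge2),\qquad\xi\partial_\xi v=\Theta v,\qquad\text{where}\quad\Theta=\xi\zeta\partial_\zeta+\zeta+\partial_\zeta.
\]
This is a variant of Stafford's nonholonomic irreducible module \cite{Sta85}, and the irreducibility proof below follows his method.

\begin{proposition}\label{prop:counter}
The $\cD$-module $N$ is irreducible, but the $\BP(3,4)$-module $\cS_0(N)$ has no irreducible submodule.
\end{proposition}
\begin{proof}
\emph{Irreducibility.} The space $N_1$ is free of rank one over $\CC[\xi^{\pm1}]\langle\zeta,\partial_\zeta\rangle$. Its submodules are the left ideals stable under the derivation $\delta=\xi\partial_\xi-\ad\Theta$, and
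\[
\delta(\zeta^i\partial_\zeta^j)=(j-i)\xi\,\zeta^i\partial_\zeta^j-i\,\zeta^{i-1}\partial_\zeta^j+j\,\zeta^i\partial_\zeta^{j-1}.
\]
Extend a nonzero such ideal to $\CC(\xi)$. Take a monic element $F$ whose leading monomial $\zeta^i\partial_\zeta^j$ is least in the degree-lexicographic order. Minimality gives $\delta F=(j-i)\xi F$. The coefficient $f$ of any other monomial of degree $i+j$ then satisfies $f'=nf$ with $n\ne0$, so it vanishes. The coefficients of $\zeta^{i-1}\partial_\zeta^j$ and $\zeta^i\partial_\zeta^{j-1}$ satisfy $f'+f=i/\xi$ and $f'-f=-j/\xi$, respectively. Comparing poles shows that these equations have rational solutions only if $i=j=0$. So the ideal meets $\CC[\xi^{\pm1}]$ in a nonzero ideal stable under $\xi\partial_\xi$, and it contains $1$.

\emph{Formal solutions.} Let $N'$ be the $\cD$-module of depth at most $1$ for which $N'_1$ consists of the germs of holomorphic functions of $(\gamma_0,\gamma_1)$ at $(1,0)$. Let $\cD$ act on $N'((x))$ with the same $b_n$, but with $\gamma(z)$ replaced by $(z-x)\gamma(z)$. Then $\xi$ and $\zeta$ act as $-x\gamma_0$ and $\gamma_0-x\gamma_1$. On series killed by almost all $b_n$, this action commutes with
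\[
\nabla=x\partial_x-\kappa-\sum_{n\ge0}x^{-n}b_n.
\]
Fix $m\ge0$. Solve the ordinary differential equations $(i-\kappa-\zeta-\partial_\zeta)F_i=\zeta\partial_\zeta F_{i-1}$ recursively for germs at $\zeta=1$, with $F_i=0$ for $i<-m-1$ and $F_{-m-1}\ne0$. Put
\[
f=\sum_ix^i(-\gamma_0)^{i-\kappa}F_i(\gamma_0-x\gamma_1)\in N'_1((x)).
\]
Formally, $f=x^\kappa\sum_i\xi^{i-\kappa}F_i(\zeta)$. The chain rule thus gives $\xi\partial_\xi f=\Theta f$ and $\nabla f=0$. So $v\mapsto f$ defines a homomorphism $\phi\colon N\to N'((x))$ with $\nabla\phi=0$.

\emph{A screening operator.} Define $\Phi(x)\colon\cS_0(N)\to\cS_{-1}(N')((x))$ by
\[
\Phi(x)=\exp\Bigl(\sum_{n\ge1}\frac{a_{-n}}{n}x^n\Bigr)\,\phi\,\exp\Bigl(\kappa\sum_{n\ge1}\frac{c_n}{n}x^{-n}\Bigr).
\]
This plays the role of the screening field $\ee^a(x)$ of \cite{CRW14}. From the definitions, it commutes with $b(z)$ and $\ee^c(z)$, and it satisfies $[a_n,\Phi(x)]=\frac12x^n\Phi(x)$. The products $\ee^{-c}(z)\Phi(x)$ and $\Phi(x)\ee^{-c}(z)$ are the two expansions of $(z-x)^{-1}\Xi$, where $\Xi=z\gamma(z)^{-1}\Phi(x)\Gamma(z)^{-1}$. Finally, $\nabla\phi=0$ gives $\partial_x\Xi=\no{a(x)\Xi}$.

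At this level, $G^-=-P\ee^{-c}$ with $P=a_{-1}^3-\frac34a_{-2}a_{-1}+\frac18a_{-3}$. By Wick's theorem and Taylor expansion in $y=x-z$, the commutator of $G^-(z)$ with $\psi=\Res_x\Phi(x)$ is, up to sign, the normally ordered product of $\Xi|_{x=z}$ with the coefficient of $y^0$ in
\[
\Bigl(P-\bigl(\tfrac32a_{-1}^2-\tfrac38a_{-2}\bigr)y^{-1}+\tfrac98a_{-1}y^{-2}-\tfrac38y^{-3}\Bigr)\exp\Bigl(\sum_{n\ge1}\frac{a_{-n}}{n}y^n\Bigr).
\]
The first factor here is $P$ with each $a_{-n}$ replaced by $a_{-n}-\frac12y^{-n}$. Expanding shows that this coefficient is zero. Hence $\psi$ commutes with $J$ and $G^\pm$, so it is a homomorphism $\cS_0(N)\to\cS_{-1}(N')$. As $f$ has a pole of order exactly $m+1$, we have $\psi(\xi^mv)\ne0$.

\emph{Conclusion.} By Corollary~\ref{cor:embed}, an irreducible submodule of $\cS_0(N)$ would contain $\xi^mv$ for some $m\ge0$. The corresponding $\psi$ would then embed this module of degree $0$ in a module of degree $-1$, which is impossible.
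\end{proof}

\section{An application to weight modules}\label{sec:wt}

A weight module is one on which $J_0$ and $L_0$ act semisimply. It is relaxed highest-weight if it is generated by a weight vector that is killed by all modes of positive index. The next theorem strengthens \cite[Thm.~3.11]{AKR23} and includes the levels $\kk=-1,-\frac32$ excluded there. A dichotomy of this kind was proved for the Virasoro algebra in \cite{MZ07}.

\begin{theorem}\label{thm:wt}
Let $\kk\ne-3$ and let $M$ be an irreducible weight $\BPk$-module with a nonzero finite-dimensional weight space. Then $M$ is a spectral flow of a relaxed highest-weight module, and all its weight spaces are finite-dimensional.
\end{theorem}
\begin{proof}
In the notation of Section~\ref{sec:orders}, put $r=\max\{0,n_J,\frac12n_L,\frac13(n_{G^+}+n_{G^-})\}$. Choose an integer $\lambda$ with $n_{G^+}\le\lambda\le3r-n_{G^-}$. Then Lemma~\ref{lem:order} applies. Let $v$ be a nonzero vector in a finite-dimensional weight space, and choose $K$ such that all words of order less than $-K$ kill $v$.

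Suppose that $r>0$. By Lemma~\ref{lem:order}(2), one of $J_r$, $L_{2r}$ and $G^+_\lambda G^-_{3r-\lambda}$ is defined and is a product of injective modes of order $0$. Call it $U$, let $e>0$ be its index and let $A_n$ be one of its factors. The vectors $v_i=L_{-ei}U^iv$ all have the same weight as $v$. For $0<i\le j$ and $ej>K$, we have
\[
A_{n+ej}v_i=[A_{n+ej},L_{-ei}]U^iv=\bigl(n+ej+(\Delta_A-1)ei\bigr)A_{n+e(j-i)}U^iv.
\]
There is no central term, because $n>0$ when $A$ is $J$ or $L$. The right-hand side vanishes if $e(j-i)>K$ and is nonzero if $i=j\gg0$. So the $v_i$, with $i$ running over the positive multiples of a large integer, are linearly independent. This is a contradiction.

Hence $r=0$, and Lemma~\ref{lem:order}(1) gives a nonzero top weight vector. In $\sigma^\lambda(M)$, it is killed by all modes of positive index, so $\sigma^\lambda(M)$ is relaxed highest-weight. The weight spaces of its top space are one-dimensional \cite[Prop.~2.9]{AKR23}. By reordering, all its weight spaces are finite-dimensional.
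\end{proof}

\begin{corollary}
Let $\kk$ be nondegenerate. Then $\cL_\ell(N,h,w)$ is a weight module if and only if $b_0$ and $\sum_{n\ge1}c_{-n}b_n$ act semisimply on $N$. If $N\cong\gamma_0^j\cO$ for some $j\in\CC$, then its weight spaces are finite-dimensional. Otherwise, every nonzero weight space is infinite-dimensional.
\end{corollary}
\begin{proof}
The module $\cL_\ell(N,h,w)$ is a weight module exactly when its localisation is. On the latter, $J_0=b_0$ and, up to a constant,
\[
L_0=c_0b_0+\sum_{n\ge1}(c_{-n}b_n+a_{-n}c_n)+T_0.
\]
This gives the first two claims. If some nonzero weight space is finite-dimensional, then Theorem~\ref{thm:wt} provides a nonzero vector killed by the $J_n$ with $n\ge1$. So $N$ has depth $0$. An irreducible $\cD_0$-module on which $b_0$ has an eigenvector is isomorphic to some $\gamma_0^j\cO_0$.
\end{proof}

For example, let $p\ge1$, $j\in\CC$ and $\mu_1,\dots,\mu_p\in\CC\setminus\ZZ$. The $\cD$-module
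\[
N=\gamma_0^j\,c_{-1}^{\mu_1}\cdots c_{-p}^{\mu_p}\;\cO[c_{-1}^{-1},\dots,c_{-p}^{-1}]
\]
is irreducible and holonomic. Theorem~\ref{thm:class} therefore gives, for every $p$, a $(p+1)$-parameter family of irreducible weight $\BPuv$-modules with infinite-dimensional weight spaces. None of them is a spectral flow of a relaxed highest-weight module, so the hypothesis of Theorem~\ref{thm:wt} cannot be removed.

\end{document}
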